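\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Expect}{\mathrm{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\ADD}{\mathrm{ADD}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ANO}{\mathrm{ANO}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}

\begin{document}
\title{Exact Optimality of the Two-Threshold Algorithm for Data-Efficient Quickest Change Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study Bayesian quickest change detection in discrete time when observations may be skipped. The average delay is minimized subject to a bound $\alpha$ on the probability of false alarm and a bound $\beta$ on the average number of observations used before the change. Banerjee and Veeravalli proved that a two-threshold algorithm is optimal to first order, for fixed $\beta$, as $\alpha\to0$. We prove that the algorithm, with ties at the thresholds broken at random, is \emph{exactly} optimal whenever $\alpha\le\kappa\min\{\beta,1\}$, where $\kappa>0$ depends only on the densities and the prior. We assume a finite Kullback--Leibler divergence and two non-degeneracy conditions, which hold for every Gaussian mean shift. We also show that this range is the right one up to the value of $\kappa$: in standard models, no two-threshold algorithm is optimal when $\alpha$ is small and $\beta$ is less than a fixed multiple of $\alpha$.
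\end{abstract}

\section{Introduction}\label{sec:intro}
A sequence of independent observations has density $f_0$ before a geometrically distributed time $\Gamma$, and density $f_1$ from then on. Shiryaev \cite{Shiryaev} showed that the smallest average delay, for a given probability of false alarm $\alpha$, is attained by stopping when the posterior probability of the change first exceeds a threshold. Banerjee and Veeravalli \cite{BV12} allowed the observer to skip observations, and required the average number taken before $\Gamma$ to be at most $\beta$. Their algorithm uses a second, lower threshold on the posterior probability, below which no observation is taken. They proved that, for fixed $\beta$, its delay is $1+o(1)$ times the minimum as $\alpha\to0$.

A first-order result of this kind cannot distinguish a good observation control from a poor one. A policy that sleeps for a fixed time and then takes every observation has the same first-order delay, because $\beta$ affects the delay only through a bounded term. The numerical solutions of the Bellman equation in \cite{BV12} suggest that much more is true. The optimal policy had two thresholds in most of the cases examined there, and three thresholds in some cases where the change was frequent and almost no observations were used.

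Later work has obtained asymptotic optimality in minimax settings \cite{BV13}, under constraints on sampling rights \cite{Geng}, and with several experiments \cite{LB25,LB26}. The closest exact result is due to Dalang and Shiryaev \cite{DS}. They prove that a two-threshold policy is optimal for detecting a drift in Brownian motion when observation has a cost per unit time, by solving a free boundary problem explicitly. Krishnamurthy \cite{Kri} shows that the best choice from a finite set of sampling intervals is monotone in the posterior under total positivity and submodularity conditions, and applies this to measurement control. Dance and Silander \cite{Dance} prove that threshold policies are optimal for costly observation of a scalar Kalman filter, using the verification conditions of Ni\~no-Mora \cite{Nino}; in that problem the state moves deterministically. To our knowledge, the range of constraints for which the algorithm of \cite{BV12} is exactly optimal has not been determined.

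The goal of this paper is to determine that range, up to a constant factor. We show that the algorithm minimizes a Lagrangian cost as soon as the ratio of its thresholds, on a suitable scale, exceeds a constant (Theorem~\ref{thm:bayes}). It follows that the algorithm solves the constrained problem exactly whenever $\alpha\le\kappa\min\{\beta,1\}$ (Theorem~\ref{thm:main}). The extension to all $\alpha$ and $\beta$ is false, even when the change is rare and $\alpha$ is arbitrarily small (Theorem~\ref{thm:fail}). As in the proof of Wald and Wolfowitz for the sequential probability ratio test \cite{WW}, we fix the thresholds first and then find costs for which they are optimal. The main new step is a pair of coupling inequalities, Theorems~\ref{thm:above} and \ref{thm:below}.

The paper is organized as follows. Section~\ref{sec:model} states the problem and the algorithm. Section~\ref{sec:analysis} reduces optimality to a property of the delay function and establishes the coupling inequalities. Section~\ref{sec:opt} proves exact optimality and describes its limits. The longer proofs are collected in the appendices.

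\section{Problem Formulation and the Two-threshold Algorithm}\label{sec:model}
Let $0<\rho<1$ and $q=1-\rho$, and let $\Prob(\Gamma=k)=\rho q^{k-1}$ for $k\ge1$. The variables $X_k$ are independent given $\Gamma$, with density $f_0$ for $k<\Gamma$ and $f_1$ for $k\ge\Gamma$. At each time $k\ge0$ a policy either stops, in which case $\tau=k$, or decides whether to take $X_{k+1}$ ($S_{k+1}=1$) or skip it ($S_{k+1}=0$). Decisions may depend on the observations already taken and on independent randomization. Define
\[
\ADD=\Expect[(\tau-\Gamma)^+],\qquad \PFA=\Prob(\tau<\Gamma),\qquad \ANO=\Expect\Big[\sum_{k=1}^{\min\{\tau,\Gamma-1\}}S_k\Big].
\]
The problem of \cite{BV12} is to
\begin{equation}\label{eq:problem}
\text{minimize }\ADD\quad\text{subject to }\ \PFA\le\alpha\ \text{ and }\ \ANO\le\beta.
\end{equation}

We write $\Prob_\infty$ and $\Prob_1$ for the laws under which all observations have density $f_0$ and $f_1$, respectively. Let $L_k=f_1(X_k)/f_0(X_k)$ and $Y_k=L_k/q$, with generic copies $L$ and $Y$. Throughout, $0<D=\Expect_1[\log L]<\infty$. In particular $\Expect_\infty[L]=1$ and $\Expect_1[1/Y]\le q$. The main results use two further conditions.
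\begin{itemize}
\item[(A1)] Under $\Prob_1$, $\log Y$ is non-arithmetic: it is not concentrated on the integer multiples of one number.
\item[(A2)] $\Prob_\infty(L<q)>0$.
\end{itemize}
Condition (A2) says that an observation can lower the posterior probability near the stopping threshold. Both conditions hold for a shift in a Gaussian mean, for every $\rho$.

Let $p_k$ be the posterior probability of $\{\Gamma\le k\}$. We work with the equivalent statistic
\[
x_k=1+\frac{p_k}{\rho(1-p_k)}\in[1,\infty).
\]
Then $x_0=1$, and Bayes' rule gives
\[
x_{k+1}=\begin{cases}\phi(x_k):=1+x_k/q&\text{if }S_{k+1}=0,\\ 1+x_kY_{k+1}&\text{if }S_{k+1}=1.\end{cases}
\]
The event $\{\Gamma>k\}$ has probability $q^k$, and on it the first $k$ observations have density $f_0$. Also $\Prob(\Gamma\le k<\tau)=\Expect[p_k/(1-p_k);\,\tau>k,\Gamma>k]$. Hence
\begin{equation}\label{eq:metrics}
\ADD=\Expect_\infty\sum_{k<\tau}q^k\rho(x_k-1),\qquad \PFA=\Expect_\infty[q^\tau],\qquad \ANO=\Expect_\infty\sum_{k<\tau}q^{k+1}S_{k+1}.
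\end{equation}
For $\lambda_f,\lambda_e\ge0$, minimizing the Lagrangian $\ADD+\lambda_f\PFA+\lambda_e\ANO$ is therefore a discounted control problem, which makes sense for any initial state $x\ge1$. Its value $V$ solves the Bellman equation
\begin{equation}\label{eq:bellman}
V(x)=\min\{\lambda_f,\ C_0(x),\ C_1(x)\},
\end{equation}
where the three terms correspond to stopping, skipping and sampling, and
\begin{gather*}
C_0(x)=\rho(x-1)+qV(\phi(x)),\qquad C_1(x)=C_0(x)+q\lambda_e-G(x),\\
G(x)=qV(\phi(x))-q\,\Expect_\infty V(1+xY).
\end{gather*}
For any real $\lambda_f,\lambda_e$, the right side of \eqref{eq:bellman} is a contraction on bounded functions that preserves concavity. So the bounded solution is unique and concave, and $G\ge0$ by Jensen's inequality. A policy is optimal if and only if it almost surely selects minimizing actions \cite{Bertsekas}. We call a policy \emph{Bayes} for $(\lambda_f,\lambda_e)$ if it is optimal from every initial state.

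\begin{algorithm}[Two-threshold policy $\gamma(a,b)$ \cite{BV12}]
Stop at time $k$ if $x_k>a$. Otherwise take the next observation if $x_k\ge b$, and skip it if $x_k<b$.
\end{algorithm}
Here $a$ and $b$ are thresholds for $x_k$, rather than for the log-odds as in \cite{BV12}. For $b\le1$ the policy is the Shiryaev algorithm. The four \emph{variants} of $\gamma(a,b)$ are obtained by choosing whether to stop when $x_k=a$, and whether to sample when $x_k=b$. A \emph{randomized two-threshold policy} selects one of these variants at random at time $0$.

\section{Analysis of $\gamma(a,b)$}\label{sec:analysis}
In this section all probabilities are computed under $\Prob_1$. We first express optimality in terms of the mean time to stop. This time equals the Shiryaev delay plus a charge for each skipped observation. We find the limit of this charge as $a\to\infty$, and then study the accumulated charges above and below $b$.

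The notation is collected in Table~\ref{tab:glossary}. The identities
\[
w(\phi(x))=w(x)/q,\qquad \phi(x)-x=w(x)/m
\]
are used repeatedly. Since $q^{-n}/\Lambda_n$ is a supermartingale, every stopping time $T\ge j$ satisfies
\begin{equation}\label{eq:mart}
\Expect_1[1/\Lambda_T;\ T<\infty]\le q^j.
\end{equation}

\begin{table}[htbp]
\centering
\caption{Glossary}\label{tab:glossary}
\begin{tabular}{|l|l|}
\hline
Symbol&Definition\\
\hline
$m$, $d$, $I$&$m=q/\rho$,\quad $d=|\log q|$,\quad $I=\Expect_1[\log Y]=D+d$\\
$w(x)$&$x+m$\\
$\Lambda_n$, $W_n$, $W$&$\Lambda_n=Y_1\cdots Y_n$,\quad $W_n=\sum_{i=1}^n1/\Lambda_i$,\quad $W=W_\infty$\\
$\xi_n(x)$&$\Lambda_n(x+W_n)$, the state after $n$ consecutive observations from $x$\\
$\sigma(x)$&First $n\ge1$ with $\xi_n(x)<x$\\
$k(x)$&Least $k\ge0$ with $\phi^k(x)\ge b$, where $\phi^k$ is the $k$th iterate\\
$QF(x)$&$\Expect_1F(1+xY)$\\
\hline
\end{tabular}
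\end{table}

\subsection{A criterion for optimality}\label{sec:crit}
\begin{lemma}\label{lem:skips}
Let $b\ge1$, and let $s(x)$ be the mean number of observations skipped by $\gamma(\infty,b)$ from state $x$. With $s_*=m(1+1/d)$,
\[
s(x)\le k(x)+s_*\quad(x\ge1),\qquad s(x)\le s_*b/x\quad(x\ge b).
\]
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

Let $v(x)=\Expect_1[\tau]$ for $\gamma(a,b)$ started at $x$. This function is bounded, by Lemma~\ref{lem:skips} and because the state after $n$ observations is at least their product $\Lambda_n$. Define
\[
\delta(x)=v(\phi(x))-Qv(x),\qquad \Delta(x)=\int_0^x\delta(z)\,dz.
\]
Thus $\delta(x)$ is the delay saved by taking the next observation, if the change has already occurred.

\begin{lemma}\label{lem:crit}
Let $1\le b<a$, and suppose that
\begin{equation}\label{eq:crit}
\Delta(x)\le\Delta(b)\ \text{ for }1\le x\le b,\qquad \Delta(x)\ge\Delta(b)\ \text{ for }b\le x\le a.
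\end{equation}
Then all variants of $\gamma(a,b)$ are Bayes for a common pair $\lambda_f,\lambda_e\ge0$. If the inequalities are strict for $x\neq b$, the optimal action is unique at every state other than $a$ and $b$. Conversely, if $1<b<a$ and $\gamma(a,b)$ is Bayes, then $G=\rho\Delta$ and \eqref{eq:crit} holds.

If $b<1<a$, all variants are Bayes for a common $\lambda_f\ge0$ with $\lambda_e=0$.
\end{lemma}
\begin{IEEEproof}
The derivative of the value function must be $\rho v$. We integrate $v$, and choose the multipliers to produce indifference at the two thresholds. The details are in the appendix.
\end{IEEEproof}

\subsection{The cost of skipping one observation}\label{sec:theta}
Let $u(x)$, $x\ge0$, be the mean of the first $n\ge0$ with $\xi_n(x)>a$. This is the Shiryaev delay, and it is nonincreasing in $x$. Put $\theta_a=u\circ\phi-Qu$. On $[0,a]$ we have $u=1+Qu$, so that $\theta_a=1+u\circ\phi-u\le1$. Optional stopping along the path of $\gamma(a,b)$ gives
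\begin{equation}\label{eq:ea}
e_a(x):=v(x)-u(x)=\Expect_1\sum_{n<\tau}\theta_a(x_n)\indic_{\{x_n<b\}},\qquad \delta=\theta_a+e_a\circ\phi-Qe_a.
\end{equation}
The next lemma shows that $\theta_a$ is close to
\[
\theta(x)=1-\frac1I\,\Expect_1\log\frac{\phi(x)+W}{x+W}.
\]
Its first part is in the spirit of the nonlinear renewal expansion in \cite{TV}. We prove it directly, since we need uniformity in $x$ with only a first moment.

\begin{lemma}\label{lem:theta}\leavevmode
\begin{enumerate}
\item Under (A1), $\theta_a(x)-\theta(x)\to0$ as $a/x\to\infty$, uniformly in $x\ge1$.
\item For $x\ge1$ we have $0<\theta(x)\le1$ and $0\le\theta'(x)\le m\theta(x)/(xw(x))$.
\item Under (A2), there are $\epsilon_0>0$ and $x_*$, independent of $a$, such that $\int_0^x\theta_a\ge\epsilon_0x$ for $x_*\le x\le a$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Analysis above the sampling threshold}\label{sec:above}
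Fix $b\ge1$, and put $g(x)=\theta(\min\{x,b\})/\theta(b)$. By Lemma~\ref{lem:theta}, $g$ is nondecreasing, equals $1$ on $[b,\infty)$, and satisfies
\begin{equation}\label{eq:g}
g'(x)\le\frac{m}{xw(x)},\qquad g(x)\ge\frac{x}{x+q}\,g(\phi(x)).
\end{equation}
The second inequality holds because $g(x)w(x)/x$ is nonincreasing. For the policy $\gamma(\infty,b)$ started at $x$, let
\[
e(x)=\Expect_1\sum_{n\ge0}g(x_n)\indic_{\{x_n<b\}}\le s(x).
\]
Then $e=g+e\circ\phi$ on $[1,b)$, and $e=Qe$ on $[b,\infty)$. The function $e$ may have many jumps, since the number of skips is an integer. The following bounds hold regardless of where the jumps are.

\begin{theorem}\label{thm:above}
For every $b\ge1$,
\begin{align}
e(x)-e(\phi(x))&\le q&&\text{if }x\ge b,\label{eq:A}\\
e(z')-e(z)&\le\frac m2\log\frac{w(z')}{w(z)}&&\text{if }b\le z\le z',\label{eq:B}\\
e(z)-e(z')&\le1+\frac m2\log\frac{w(\phi(z))}{w(z')}&&\text{if }1\le z\le z'\le\phi(z).\label{eq:C}
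\end{align}
\end{theorem}
\begin{IEEEproof}
We start two paths at $x$ and $\phi(x)$ and give them the same observations. When the lower path first falls below $x$, the two are at most one skip apart. Inequality \eqref{eq:C} then bounds the difference in their costs by $1/\Lambda_{\sigma(x)}$, and \eqref{eq:mart} gives \eqref{eq:A}. The three inequalities are proved together, by induction on the number of observations, in the appendix.
\end{IEEEproof}

\subsection{Analysis below the sampling threshold}\label{sec:below}
Let $h=e-Qe$, which vanishes on $[b,\infty)$. Below $b$, the criterion \eqref{eq:crit} requires only a bound on the integral of $h$.

\begin{theorem}\label{thm:below}
For $1\le y<b$,
\[
\int_y^bh(z)\,dz\ \ge\ \frac{\rho^2}{2}\int_y^bk(z)\,dz.
\]
\end{theorem}
\begin{IEEEproof}
We couple the paths from $y$ and $\phi^{k(y)}(y)$, and show that $h$ has a positive expected sum up to time $\sigma(y)$. These sums can be integrated over $y$ because Lebesgue measure is subinvariant for the sampling step. The full proof is in the appendix.
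\end{IEEEproof}

\section{Exact Optimality of $\gamma(a,b)$}\label{sec:opt}
\subsection{Optimality for the Lagrangian problem}
\begin{theorem}\label{thm:bayes}
Assume (A1) and (A2). There is a constant $M>1$, depending only on $f_0$, $f_1$ and $\rho$, with the following property. If $b\ge1$ and $a\ge Mb$, then all variants of $\gamma(a,b)$ are Bayes for a common pair $\lambda_f,\lambda_e\ge0$, and the optimal action is unique at every state other than $a$ and $b$.

In particular, $\gamma(a,b)$ has the smallest $\ADD$ among all policies whose $\PFA$ and $\ANO$ do not exceed its own.
\end{theorem}
\begin{IEEEproof}
We verify \eqref{eq:crit} with strict inequalities. Put $\delta_\infty=\theta+\theta(b)(e\circ\phi-Qe)$. This function equals $\theta(b)h$ on $[1,b)$. By \eqref{eq:A} it is at least $\rho\theta(b)$ on $[b,\infty)$.

Given $\epsilon\in(0,1)$, use Lemma~\ref{lem:theta} to choose $r\ge1/\epsilon$ such that $|\theta_a-\theta|\le\epsilon$ on $[1,a/r]$ for every $a$. Let $M\ge r$, so that $b\le a/r$. Splitting the sum that defines $e$ at time $\tau$, we get from \eqref{eq:ea} and Lemma~\ref{lem:skips}
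\[
|e_a-\theta(b)e|\le\epsilon s+s_*b/a\le\epsilon(k+2s_*).
\]
Since $w(1+xY)\ge w(x)\min\{1,Y\}$ and $\Expect_1\log^+(1/Y)\le1$, we have $Qk\le k+1+1/d$. Hence there is $K\ge1$, depending only on $\rho$, such that
\[
|\delta-\delta_\infty|\le K\epsilon(1+k)\quad\text{on }[1,a/r].
\]
Take $\epsilon=\rho^2\theta(1)/(8K)$. On $[b,a/r]$ we have $k=0$, so $\delta\ge\rho\theta(1)-K\epsilon>0$. On $[1,b)$ we have $k\ge1$, so Theorem~\ref{thm:below} gives
\begin{equation}\label{eq:lowside}
\Delta(b)-\Delta(y)\ge\Big(\frac{\rho^2\theta(1)}2-2K\epsilon\Big)\int_y^bk(z)\,dz>0,\qquad 1\le y<b.
\end{equation}

It remains to treat $a/r\le x\le a$. On $[b,a]$ we have $Qe_a=e_a$. Also $|\theta_a|\le2$ on $[1,b]$, so $|e_a(z)|\le2s_*b/z$ for $z\ge b$. If $M\ge rx_*$, then \eqref{eq:ea} and part 3 of Lemma~\ref{lem:theta} give
\[
\Delta(x)-\Delta(b)\ge\epsilon_0x-b-4s_*b\log(x/b).
\]
Since $x/b\ge M/r$, the right side is positive when $M$ is large enough. Lemma~\ref{lem:crit} now completes the proof.
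\end{IEEEproof}

\subsection{Optimality for the constrained problem}\label{sec:constr}
To meet given constraints we need rough bounds on the two constrained quantities.
\begin{lemma}\label{lem:bounds}
There is $c_1>0$, depending only on $f_0$, $f_1$ and $\rho$, such that for $a\ge1$ and $b>0$ every variant of $\gamma(a,b)$ satisfies
\[
\frac{c_1}{a}\le\PFA\le\frac1{\rho w(a)},\qquad \ANO\le\frac1{\rho^2b}.
\]
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). There is a constant $\kappa>0$, depending only on $f_0$, $f_1$ and $\rho$, such that whenever
\[
0<\alpha\le\kappa\min\{\beta,1\},
\]
some randomized two-threshold policy $\gamma^*$ satisfies both constraints in \eqref{eq:problem}, and
\[
\ADD(\gamma^*)=\min\{\ADD(\gamma):\ \PFA(\gamma)\le\alpha,\ \ANO(\gamma)\le\beta\}.
\]
\end{theorem}
\begin{IEEEproof}
Put $\kappa=c_1\rho^2/(4M)$, $b_2=1+1/(\rho^2\beta)$ and $a_1=Mb_2$. Choose $a_2>a_1$ with $1/(\rho w(a_2))<\alpha$, and consider the rectangle $\mathcal K=[a_1,a_2]\times[1/2,b_2]$. By Lemma~\ref{lem:bounds}, every variant has $\PFA>\alpha$ on the side $a=a_1$, $\PFA<\alpha$ on the side $a=a_2$, and $\ANO<\beta$ on the side $b=b_2$.

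For $z=(a,b)\in\mathcal K$, let $\mathcal R(z)$ be the convex hull of the four points $(\PFA,\ANO)$ given by the variants. This correspondence has a closed graph. Indeed, let $z_j\to z$, and choose a variant at each $z_j$. Along a subsequence, the actions prescribed at the two states $a$ and $b$ are constant. The prescribed actions then converge at every state to those of a variant at $z$. For each sequence of observations, any finite number of decisions eventually agree. So $\PFA$ and $\ANO$ converge, by \eqref{eq:metrics} and dominated convergence.

Let $\Pi$ be the projection onto $\mathcal K$, and consider the correspondence
\[
(z,r)\mapsto\{\Pi(z+r-(\alpha,\beta))\}\times\mathcal R(z)
\]
on $\mathcal K\times[0,1]\times[0,1/\rho]$. It has nonempty convex values and a closed graph, so it has a fixed point by Kakutani's theorem \cite{Kakutani}. Let $\gamma^*$ be the mixture of variants that attains $r$ at this fixed point. The inequalities on the sides of $\mathcal K$ imply that $\PFA(\gamma^*)=\alpha$. They also imply that either $\ANO(\gamma^*)=\beta$, or $b=1/2$ and $\ANO(\gamma^*)<\beta$.

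By Theorem~\ref{thm:bayes}, or by the last part of Lemma~\ref{lem:crit} if $b<1$, the policy $\gamma^*$ minimizes a Lagrangian with $\lambda_e(\beta-\ANO(\gamma^*))=0$. Every feasible $\gamma$ therefore satisfies
\[
\ADD(\gamma)\ge\ADD(\gamma)+\lambda_f(\PFA(\gamma)-\alpha)+\lambda_e(\ANO(\gamma)-\beta)\ge\ADD(\gamma^*).
\]
\end{IEEEproof}

If $L$ has no atoms under $\Prob_\infty$, ties occur only before the first observation. The randomization is then a choice between two consecutive times for that observation.

\subsection{Limits of two-threshold optimality}\label{sec:limits}
The next result shows that the linear relation between $\alpha$ and $\beta$ in Theorem~\ref{thm:main} cannot be relaxed in general.

\begin{theorem}\label{thm:fail}
Suppose that
\begin{equation}\label{eq:N}
N\,\Prob_1(L<2q^{N+1}-1)>1\quad\text{for some integer }N\ge1.
\end{equation}
If $0<\alpha\le1/4$ and $0<\beta\le q\alpha/2$, then no randomized two-threshold policy solves \eqref{eq:problem}.
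\end{theorem}
\begin{IEEEproof}
Such a policy could afford to start sampling only just before it stops, where an observation is worth less than it is a little earlier. The proof is in the appendix.
\end{IEEEproof}
If $\Prob_1(L<1)>0$, then \eqref{eq:N} holds for all small $\rho$. For example, it holds with $N=5$ for $f_0\sim\mathcal N(0,1)$, $f_1\sim\mathcal N(1,1)$ and $\rho=0.01$.

Finally, neither hypothesis can be removed from Theorem~\ref{thm:bayes}.
\begin{theorem}\label{thm:hyp}\leavevmode
\begin{enumerate}
\item If (A1) holds and (A2) fails, then $\gamma(a,b)$ is not Bayes for any $b>1$ once $a/b$ is large enough.
\item For every $\rho$ there are $f_0,f_1$ satisfying (A2), and pairs $(a,b)$ with $b>1$ and $a/b$ arbitrarily large, for which $\gamma(a,b)$ is not Bayes.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\section{Conclusions}
We have shown that the two-threshold algorithm solves the data-efficient Bayesian detection problem exactly when the false alarm constraint is at most a constant multiple of $\min\{\beta,1\}$. In standard models it fails to do so when $\alpha$ exceeds another constant multiple of $\beta$.

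Two questions remain. Our constants $M$ and $\kappa$ come from the renewal theorem and are not explicit, so the proof does not say how small $\alpha$ must be in a given application. We have also not identified the optimal policy in the range covered by Theorem~\ref{thm:fail}.

\section*{Appendix to Section \ref{sec:crit}}
\begin{IEEEproof}[Proof of Lemma \ref{lem:skips}]
It suffices to count skips up to a finite horizon, so we may assume that $\bar s=\sup_{x\ge b}s(x)$ is finite. Clearly $s\le k+\bar s$. For $z<b$,
\[
k(z)\le1+d^{-1}\log(b/z)\le(1+1/d)\,b/z.
\]
Start at $x\ge b$, and let $T$ be the first time the state is below $b$. Since $x_T\ge x\Lambda_T$, \eqref{eq:mart} gives
\[
s(x)\le(1+1/d+\bar s)\,\Expect_1[b/x_T;T<\infty]\le q(1+1/d+\bar s)\,b/x.
\]
As $q(1+1/d+s_*)=s_*$, we obtain $\bar s\le s_*$, and then both bounds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:crit}]
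Define
\[
q\lambda_e=\rho\Delta(b),\qquad \lambda_f=a-1+\Delta(b)-\Delta(a),\qquad V(x)=\lambda_f-\rho\int_x^\infty v(z)\,dz,
\]
and form $G,C_0,C_1$ from this $V$. Since $q\Expect_\infty[YF(Y)]=\Expect_1F(Y)$, we have $G=\rho\Delta$. Almost everywhere, $C_0'=\rho(1+v\circ\phi)$ and $C_1'=\rho(1+Qv)$.

Let $C_*$ equal $C_0$ on $[1,b]$ and $C_1$ on $[b,a]$. The two definitions agree at $b$. Now $v=1+v\circ\phi$ on $[1,b)$ and $v=1+Qv$ on $[b,a]$, so $C_*'=V'$. The choice of $\lambda_f$ gives $C_*(a)=\lambda_f=V(a)$. Thus $C_*=V$ on $[1,a]$.

By \eqref{eq:crit}, $C_*=\min\{C_0,C_1\}$ on $[1,a]$. This minimum is strictly increasing on $[1,\infty)$ and equals $\lambda_f$ at $a$. Hence $V$ solves \eqref{eq:bellman}, and every variant selects minimizing actions. The statement on uniqueness follows as well.

Being the solution of \eqref{eq:bellman}, $V$ is concave, so $q\lambda_e=G(b)\ge0$. Since $V$ is nondecreasing, $V(1)=C_*(1)\ge qV(1)$. Therefore $\lambda_f\ge V(1)\ge0$.

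If $b<1$, repeat the construction with $\Delta(b)$ replaced by $0$ and with $C_*=C_1$. Here $v=u$ is nonincreasing, so $V$ is concave and $C_1\le C_0$.

For the converse, take the decisions that $\gamma(a,b)$ makes from $x$, as functions of the observations, and apply them from other initial states. By \eqref{eq:metrics}, their cost is affine in the initial state, with slope
\[
\rho\sum_{k\ge0}\Expect_\infty\Big[\prod_{i\le k}L_i^{S_i};\ \tau>k\Big]=\rho v(x).
\]
This affine function lies above $V$ and touches it at $x$. So $V'=\rho v$ almost everywhere, and $G=\rho\Delta$. Optimality requires $G\le q\lambda_e$ on $[1,b)$ and $G\ge q\lambda_e$ on $[b,a]$. By continuity this gives \eqref{eq:crit}.
\end{IEEEproof}

\section*{Appendix to Section \ref{sec:theta}}
\begin{IEEEproof}[Proof of Lemma \ref{lem:theta}]
Note that $\Expect_1W\le m$. For $r\ge0$, let $T(r)=\min\{n\ge1:\log\Lambda_n>r\}$ and $t(r)=\Expect_1T(r)$. We use two standard facts on random walks with finite positive mean $I$ \cite[Ch.~3]{Gut}. First, $t(r)\le K_0(1+r)$ for a constant $K_0$. Second, if the steps are non-arithmetic, then $t(r+y)-t(r)\to y/I$ as $r\to\infty$, uniformly for $y$ in bounded sets. The latter is Blackwell's theorem applied to the ladder heights.

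For $1\le z\le z'$ we have $1\le\xi_n(z')/\xi_n(z)\le z'/z$. Applying the strong Markov property when the upper path exceeds $a$, we get
\begin{equation}\label{eq:udiff}
0\le u(z)-u(z')\le t(\log(z'/z)).
\end{equation}

\emph{Part 1.} Let $r=\log(a/z)\ge0$, and let $\tau$ be the first $n$ with $\xi_n(z)>a$. Then $\tau\le T(r)$ and $r-\log\Lambda_\tau<W/z$. Hence
\[
0\le t(r)-u(z)=\Expect_1[t(r-\log\Lambda_\tau);\tau<T(r)]\le K_0\Prob_1(\tau<T(r))+K_0m/z.
\]
Let $0<\epsilon<r$. On $\{\tau<T(r)\}$, either $W>\epsilon z$ or $T(r-\epsilon)<T(r)$. This event therefore has probability at most $m/(\epsilon z)+t(r)-t(r-\epsilon)$. It follows that $t(r)-u(z)\to0$ as $\min\{z,a/z\}\to\infty$. In the same limit,
\begin{equation}\label{eq:err}
u(z)-u(z')-I^{-1}\log(z'/z)\to0,\quad\text{uniformly for }z\le z'\le(1+1/q)z.
\end{equation}
By \eqref{eq:udiff}, the expression in \eqref{eq:err} is also uniformly bounded. Let $\omega(y)$ be the upper limit of its absolute value as $a/z\to\infty$ with $z\ge y$. Then $\omega$ is bounded, and $\omega(y)\to0$ as $y\to\infty$.

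Now take $x\ge1$ and $x'=\phi(x)\le(1+1/q)x$. Run the two paths for $n$ steps, or until the upper one exceeds $a$ if that is sooner. For fixed $n$, as $a/x\to\infty$, the probability of stopping sooner tends to $0$ and $a/\xi_n(x)\to\infty$ almost surely. Also $\xi_n(x)\ge\Lambda_n$. By the Markov property and Fatou's lemma,
\[
\limsup_{a/x\to\infty}\Big|u(x)-u(x')-\frac1I\Expect_1\log\frac{x'+W_n}{x+W_n}\Big|\le\Expect_1\omega(\Lambda_n).
\]
Replacing $W_n$ by $W$ changes the expectation on the left by at most $\Expect_1[W-W_n]\le mq^n$. Letting $n\to\infty$ proves part 1.

\emph{Part 2.} The variable $W$ has the same law as $(1+W)/Y$, with $Y$ independent of $W$. So $\Expect_1\log(x+W)=\Expect_1\log(xY+1+W)-I$. Put $U=q(1+W)$, which has mean at most $m$. We obtain
\[
I\theta(x)=\Expect_1\log\frac{xL+U}{x+U}=\Expect_1F\Big(\frac{x}{x+U}\Big),\qquad F(y):=\Expect_1\log(1+y(L-1)).
\]
On $[0,1]$ the function $F$ is strictly concave, with $F(0)=0$, $F(1)=D$ and $F'\ge\Expect_1[1-1/L]\ge0$. Thus $0<\theta\le1$ and $\theta'\ge0$. Using $F'(y)\le F(y)/y$,
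\[
I\theta'(x)\le\frac1x\Expect_1\Big[F\Big(\frac x{x+U}\Big)\frac U{x+U}\Big]\le\frac{I\theta(x)}x\,\Expect_1\frac U{x+U}\le\frac{I\theta(x)}{x}\,\frac m{x+m}.
\]
The second inequality holds because the two factors are monotone in $U$ in opposite directions. The third is Jensen's inequality.

\emph{Part 3.} Choose a finite $l_1$ with $1<l_1\le\operatorname{ess\,sup}L$ and $\Expect_1[t(\log(1+Y));L>l_1]\le1/2$. For $1\le z\le a$ we have $\Expect_1[u(z)-u(1+zY)]=1$. Together with \eqref{eq:udiff}, this gives $u(z)-u(1+zl_1/q)\ge1/2$.

By (A2) there is $l_-<q$ with $\Prob_\infty(L<l_-)>0$. Choose $l_+$ with $\max\{1,l_1l_-/q\}<l_+<l_1$, and put $z_\pm=1+xl_\pm/q$. For $x$ larger than some $x_*$ we have $z_-\le x$ and $1+z_-l_1/q\le z_+$. Hence $u(z_-)-u(z_+)\ge1/2$ for $x_*\le x\le a$. Since $\Expect_\infty[1+xY]=\phi(x)$ and $u$ is nonincreasing,
\begin{align*}
\int_0^x\theta_a&=q\,\Expect_\infty\int_{\phi(x)}^{1+xY}\big[u(\phi(x))-u(z)\big]dz\\
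&\ge x\Expect_\infty(l_--L)^+\big[u(z_-)-u(\phi(x))\big]+x\Expect_\infty(L-l_+)^+\big[u(\phi(x))-u(z_+)\big].
\end{align*}
Both expectations are positive. The brackets are nonnegative and add up to at least $1/2$. This proves part 3.
\end{IEEEproof}

\section*{Appendix to Section \ref{sec:above}}
\begin{IEEEproof}[Proof of Theorem \ref{thm:above}]
We say that $F$ has \emph{slope at most} $\vartheta$ on an interval if $F(z')-F(z)\le\int_z^{z'}\vartheta$ for all $z<z'$ in that interval. Put
\[
C=\frac{mb}{w(b)}\cdot\frac{(b+q)^2}{(b+q)^2-qb^2}.
\]
Both factors increase with $b$, and therefore
\begin{equation}\label{eq:C1}
\frac m{xw(x)}+\frac{qC}{(x+q)^2}\le\frac C{x^2}\qquad(x\le b).
\end{equation}
The function $w(x)/(x+q)^2$ is decreasing, and $(b+q)^2-qb^2\ge2qb$. Hence
\begin{equation}\label{eq:C2}
\frac{qC}{(x+q)^2}\le\frac m{2w(x)}\qquad(x\ge b).
\end{equation}

Let $e_N$ be defined like $e$, but counting only the skips made before the $(N+1)$st observation. Then $e_N\uparrow e$, and $e_N=g+e_N\circ\phi$ on $[1,b)$. On $[b,\infty)$ we have $e_0=0$ and $e_N=Qe_{N-1}$. We prove by induction on $N$ that
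\begin{itemize}
\item[(a)] $e_N$ satisfies \eqref{eq:A};
\item[(b)] $e_N$ has slope at most $qC/(x+q)^2$ on $[b,\infty)$;
\item[(c)] $e_N$ has slope at most $C/x^2$ on $[1,\infty)$;
\item[(d)] $e_N$ satisfies \eqref{eq:B} and \eqref{eq:C}.
\end{itemize}
The theorem follows on letting $N\to\infty$. Statements (a) and (b) are trivial for $N=0$.

\emph{(a) and (b) imply (c).} By (b), the bound in (c) holds on $\{k\le0\}=[b,\infty)$. Suppose that it holds on the interval $\{k\le j\}$. By \eqref{eq:g} and \eqref{eq:C1}, the function $g+e_N\circ\phi$ has slope at most $C/x^2$ on $\{k\le j+1\}\cap[1,b]$. This function equals $e_N$ to the left of $b$, and by (a) it is at least $e_N(b)$ at $b$. So the bound holds on $\{k\le j+1\}$, and (c) follows.

\emph{(a) and (b) imply (d).} Inequality \eqref{eq:B} follows from (b) and \eqref{eq:C2}. For \eqref{eq:C}, suppose first that $z'<b$, and replace $(z,z')$ by $(\phi(z),\phi(z'))$. The right side is unchanged. The left side does not decrease, because $g(z)\le g(z')$. Repeating this, we may assume that $z'\ge b$. Now $e_N(z)-e_N(\phi(z))\le1$, by (a) if $z\ge b$ and by $g\le1$ otherwise. Adding \eqref{eq:B} for the pair $z'\le\phi(z)$ gives \eqref{eq:C}.

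\emph{(c) for $N-1$ implies (b) for $N$.} On $[b,\infty)$, the slope of $Qe_{N-1}$ is at most $C\,\Expect_1[Y/(1+xY)^2]$. In terms of $y=1/Y$, the integrand is $y/(y+x)^2$. This is concave and increasing for $y\le x$, and decreasing afterwards. Since $\Expect_1[1/Y]\le q\le x$, Jensen's inequality applied to $\min\{y,x\}$ bounds the expectation by $q/(x+q)^2$.

\emph{(d) for smaller indices implies (a) for $N$.} Let $x\ge b$ and $\sigma=\sigma(x)$. Before time $\sigma$, the paths from $x$ and $\phi(x)$ both stay in $[b,\infty)$. Writing $z=\xi_\sigma(x)$ and $z'=\xi_\sigma(\phi(x))$, we have
\[
e_N(x)-e_N(\phi(x))=\Expect_1[e_{N-\sigma}(z)-e_{N-\sigma}(z');\ \sigma\le N].
\]
Put $\Lambda=\Lambda_\sigma$. As $\Lambda x\le z<x$, we have $\Lambda<1$ and $\Lambda w(x)\le w(z)\le w(x)$. Since $z'-z=\Lambda w(x)/m$, it follows that $z'\le\phi(z)$ and
\[
m\log\frac{w(\phi(z))}{w(z')}\le m\log\frac{m+1}{m+\Lambda}\le1-\Lambda.
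\]
By \eqref{eq:C}, the integrand is at most $1+(1-\Lambda)/2\le1/\Lambda$. Now \eqref{eq:mart} gives (a).
\end{IEEEproof}

\section*{Appendix to Section \ref{sec:below}}
For $1\le y<b$, write $k=k(y)$, $\bar y=\phi^k(y)$ and
\[
H(y)=e(y)-e(\bar y)=\sum_{i<k}g(\phi^i(y)).
\]
Since $\phi^i(y)\ge y+i$ and $g(\bar y)=1$, iterating \eqref{eq:g} gives
\begin{equation}\label{eq:H}
g(\phi^i(y))\ge\frac{y+i}{y+k}\quad(0\le i\le k),\qquad H(y)\ge\frac k2+\frac{k(y-1)}{2(y+k)}.
\end{equation}

\begin{lemma}\label{lem:path}
Let $1\le y<b$ and $\sigma=\sigma(y)$. On $\{\sigma<\infty\}$,
\[
e(\xi_\sigma(y))-e(\xi_\sigma(\bar y))\le H(y)/\Lambda_\sigma.
\]
\end{lemma}
\begin{IEEEproof}
Put $z=\xi_\sigma(y)$, $z'=\xi_\sigma(\bar y)$, $\Lambda=\Lambda_\sigma$ and $\eta=(1-\Lambda)/\Lambda$. From $1+\Lambda y\le z<y$ we get
\[
\Lambda<\frac{y-1}y,\qquad \eta(y-1)>1,\qquad \Lambda w(y)\le w(z)\le w(y).
\]
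Also $z'-z=\Lambda w(y)(q^{-k}-1)$. Therefore $z<z'\le\phi^k(z)$, and
\begin{equation}\label{eq:ell}
\ell:=m\log\frac{w(\phi^k(z))}{w(z')}\le\frac{m(1-q^k)(1-\Lambda)}{q^k+\Lambda(1-q^k)}\le k\eta.
\end{equation}
The last step uses $m(1-q^k)\le k$.

Let $n\le k$ be the least integer with $\phi^n(z)\ge z'$. Make $n-1$ skips from $z$, and apply \eqref{eq:C} to the pair $(\phi^{n-1}(z),z')$. Since $z<y$, we obtain from \eqref{eq:H} and \eqref{eq:ell}
\[
e(z)-e(z')\le\sum_{i<k-1}g(\phi^i(y))+1+\frac\ell2\le H(y)+\frac1{y+k}+\frac{k\eta}2.
\]
Using $1/\Lambda=1+\eta$ and \eqref{eq:H} again,
\[
\frac{H(y)}\Lambda-[e(z)-e(z')]\ge\frac{k\eta(y-1)/2-1}{y+k}.
\]
This proves the lemma if $k\ge2$, and also if $k=1$ and $\Lambda\le(y-1)/(y+1)$.

In the remaining case $k=1$ and $z'\ge1+\Lambda(y+1)>y$, so $\phi(z')\ge b$. The middle expression in \eqref{eq:ell} shows that $\ell\le1-\Lambda$. If $z'\ge b$, then $e(\phi(z))-e(z')\le\ell/2$ by \eqref{eq:B}. If $z'<b$, we use $e(z')=g(z')+e(\phi(z'))$ together with $e\le g+e\circ\phi$, which holds everywhere by \eqref{eq:A}. Then \eqref{eq:B} and \eqref{eq:g} give
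\[
e(\phi(z))-e(z')\le g(\phi(z))-g(z')+\ell/2\le\ell/y+\ell/2.
\]
In either case $e(z)-e(z')\le g(y)+(1-\Lambda)(1/2+1/y)$. This is at most $g(y)/\Lambda=H(y)/\Lambda$, because
\[
\Lambda\Big(\frac12+\frac1y\Big)\le\frac{(y-1)(y+2)}{2y^2}\le\frac y{y+1}\le g(y).
\]
The middle inequality is equivalent to $y(y-1)^2+2\ge0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:below}]
The functions $e$ and $h$ are bounded, $e$ tends to $0$ at infinity, and $h$ vanishes on $[b,\infty)$. Also $\xi_n(z)\to\infty$ almost surely, and $\sum_n\Prob_1(\xi_n(z)<b)\le b/(\rho z)$. So for every stopping time $T$,
\[
e(z)-\Expect_1[e(\xi_T(z));T<\infty]=\Expect_1\sum_{n<T}h(\xi_n(z)).
\]
Let $\psi(z)$ be this quantity for $T=\sigma(z)$. It is bounded, and it vanishes for $z\ge b$.

Let $0=T_0<T_1<\cdots$ be the times of the strict record minima of $\xi_n(z)$. If $T$ is one of these times whenever it is finite, the strong Markov property gives the ladder decomposition
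\begin{equation}\label{eq:ladder}
\Expect_1\sum_{n<T}h(\xi_n(z))=\sum_{i\ge0}\Expect_1[\psi(\xi_{T_i}(z));\ T_i<T].
\end{equation}

\emph{Step 1: $\psi\ge\rho k/2$.} Let $1\le y<b$ and $\sigma=\sigma(y)$. When $\sigma$ is finite, it is a record time for the path from $\bar y$. Indeed, for $n<\sigma$ the map from time $n$ to time $\sigma$ is affine with positive intercept. It decreases $\xi_n(y)$, so it decreases every larger number. By Lemma~\ref{lem:path}, \eqref{eq:mart} and \eqref{eq:ladder},
\begin{align}
\psi(y)&\ge H(y)-qH(y)+e(\bar y)-\Expect_1[e(\xi_\sigma(\bar y));\sigma<\infty]\nonumber\\
&=\rho H(y)+\sum_{i\ge0}\Expect_1[\psi(\xi_{T_i}(\bar y));\ T_i<\sigma].\label{eq:rec}
\end{align}
Suppose that $\psi$ takes negative values, and let $y_*$ be the supremum of the points where it does. Let $0<\epsilon<1$, and pick $y>y_*-\epsilon$ with $\psi(y)<0$. On $\{T_i<\sigma\}$ we have $\xi_{T_i}(\bar y)\ge y+\Lambda_{T_i}$. So the $i$th integrand in \eqref{eq:rec} can be negative only if $\Lambda_{T_i}\le\epsilon$. By \eqref{eq:mart}, this has probability at most $\epsilon q^i$. Hence
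\[
\psi(y)\ge\rho/2-\epsilon\sup|\psi|/\rho,
\]
which is a contradiction for small $\epsilon$. Thus $\psi\ge0$, and \eqref{eq:rec} and \eqref{eq:H} give $\psi\ge\rho k/2$.

\emph{Step 2: integration.} Fix $y\in[1,b)$. For $z\ge y$, let $\Psi(z)$ be the left side of \eqref{eq:ladder}, with $T$ the first time that $\xi_n(z)<y$. Put $\Psi=0$ on $[1,y)$. By Step 1, $\Psi\ge\psi\ge\rho k/2$ on $[y,\infty)$. The function $\Psi$ is integrable, since
\[
\int_0^\infty\sum_n\Prob_1(\xi_n(z)<b)\,dz\le b\sum_n\Expect_1[1/\Lambda_n]<\infty.
\]
On $[y,\infty)$ we have $\Psi=h+Q\Psi$. A change of variables gives $\int_y^\infty Q\Psi\le\Expect_1[1/Y]\int_y^\infty\Psi\le q\int_y^\infty\Psi$. Therefore
\[
\int_y^bh\ \ge\ \rho\int_y^\infty\Psi\ \ge\ \frac{\rho^2}2\int_y^bk.
\]
\end{IEEEproof}

\section*{Appendix to Section \ref{sec:constr}}
\begin{IEEEproof}[Proof of Lemma \ref{lem:bounds}]
Under $\Prob_\infty$, $q^kw(x_k)$ is a nonnegative martingale with initial value $1/\rho$. This gives the upper bound on $\PFA$. If the first observation is taken at time $j+1$, then $\phi^j(1)\ge b$, so $q^j=1/(\rho w(\phi^j(1)))\le1/(\rho b)$. Hence $\ANO\le q^{j+1}/\rho\le1/(\rho^2b)$.

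For the lower bound, note that $x_\tau\ge q^{-\tau}\prod_{k\le\tau}L_k^{S_k}$. A change of measure gives $\PFA\ge\Expect_1[1/x_\tau]$. Skipping only increases the state, so under $\Prob_1$ the mean number of observations taken from states in a band $(z/2,z]$ is at most $\sum_{n\ge0}\Prob_1(\Lambda_n<2)\le2/\rho$. For $r\ge1/q$, the event $\{x_\tau>1+ra\}$ requires that the last step be an observation. Summing over the bands with $z=a2^{-j}$,
\[
\Prob_1(x_\tau>1+ra)\le\frac2\rho\sum_{j\ge0}\Prob_1(Y>r2^j).
\]
Since $\Expect_1\log^+Y<\infty$, the right side is at most $1/2$ for some $r$ that does not depend on $a$ or $b$. We may take $c_1=1/(2+2r)$.
\end{IEEEproof}

\section*{Appendix to Section \ref{sec:limits}}
\begin{IEEEproof}[Proof of Theorem \ref{thm:fail}]
Condition \eqref{eq:N} implies $q^{N+1}>1/2$. Suppose that a mixture of variants of $\gamma(a,b)$ solves \eqref{eq:problem}. The triples $(\ADD,\PFA,\ANO)$ attained by policies form a convex set. A policy that never samples and stops late meets both constraints strictly. By Lagrange duality \cite[Ch.~8]{Luenberger}, there are $\lambda_f,\lambda_e\ge0$ for which the mixture minimizes the Lagrangian, with
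\[
\lambda_f(\alpha-\PFA)=\lambda_e(\beta-\ANO)=0.
\]
Each variant with positive weight then minimizes the Lagrangian too.

If $\lambda_f=0$, then $\ADD=0$, so the policy stops by time $1$ unless it takes $X_1$. It takes $X_1$ with probability at most $\beta/q\le1/8$. This gives $\PFA\ge7q/8>\alpha$, which is impossible. Thus $\lambda_f>0$ and $\alpha=\PFA\le1/(\rho w(a))$.

Put $o_j=\phi^j(1)$, so that $q^j=1/(\rho w(o_j))$. A variant that ever samples does so first at some state $o_j\le a$, and so it has $\ANO\ge q^{j+1}\ge q\alpha\ge2\beta$. The variants that never sample therefore have total weight at least $1/2$. One of them has positive weight and stops at a fixed time $n$ with $q^n\le2\alpha\le1/2$. In particular $n>N+1$.

This variant skips at $o_{n-1}$ and stops at $o_n$, so $b\ge o_{n-1}$ and $a\le o_n$. Any other variant can first sample only at $o_{n-1}$ or $o_n$. If one with positive weight does, then $G\ge q\lambda_e$ at that state. If none does, then $\ANO=0<\beta$, so $\lambda_e=0$ and $G\ge q\lambda_e$ everywhere. In both cases
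\begin{equation}\label{eq:contr}
\max\{G(o_{n-1}),G(o_n)\}\ge q\lambda_e\ge G(o_{n-2}).
\end{equation}

The cost of skipping $i$ times and then stopping is affine in the initial state, with slope $\rho i$. It lies above $V$ and touches it at $o_{n-i}$. By concavity, $V'\le\rho$ to the right of $o_{n-1}$, and $V'\ge\rho N$ to the left of $o_{n-N}$. Also $V'\ge0$. For almost every $x\in(o_{n-2},o_n)$, it follows that
\[
G'(x)=V'(\phi(x))-\Expect_1V'(1+xY)\le\rho-\rho N\,\Prob_1(1+o_nY<o_{n-N}).
\]
Put $p=o_n/w(o_n)=1-q^{n+1}\ge1/2$. Applying $w$ to both sides shows that the last event is $\{pL+1-p<q^{N+1}\}$, which contains $\{L<2q^{N+1}-1\}$. By \eqref{eq:N}, $G$ is strictly decreasing on $[o_{n-2},o_n]$. This contradicts \eqref{eq:contr}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:hyp}]
\emph{Part 1.} If (A2) fails, then $1+aY>a$ almost surely, so an observation at state $a$ cannot affect the stopping time. If $\gamma(a,b)$ were Bayes, we would have $G(a)=0$. However, \eqref{eq:lowside} was proved without (A2). Together with Lemma~\ref{lem:crit}, it gives $G(a)\ge G(b)>G(1)\ge0$, a contradiction.

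\emph{Part 2.} Let $L$ take the two values $q^3$ and $1/q$, so that $Y=q^{\pm2}$ and (A2) holds. Fix $j\ge1$, put $a=bq^{-2j-1/2}$, and let $1<y<q^{-1/2}$. As $b\to\infty$, the path of $\gamma(a,b)$ from $yb$, divided by $b$, converges to $yq^{-i_n}$. Here $i_n$ is an integer chain that moves up by $1$ when $i_n<0$, moves by $\pm2$ when $0\le i_n\le2j$, and stops when $i_n>2j$. The stopping times have geometric tails uniformly in $b$, so their means converge.

Let $v^\circ(i)$ be the mean stopping time of this chain, and couple its paths from $0$ and $1$. If they reach $-2$ and $-1$ before either stops, the difference of the remaining mean times is $1$. Otherwise the upper path stops while the lower one is at $2j$, and the difference is $v^\circ(2j)>1$. The second case has positive probability. Hence
\[
\delta(yb)=1+v(\phi(yb))-v(yb)\ \longrightarrow\ 1+v^\circ(1)-v^\circ(0)<0.
\]
By bounded convergence, $\Delta(bq^{-1/2})<\Delta(b)$ for large $b$, so \eqref{eq:crit} fails. Since $j$ is arbitrary, $a/b$ can be as large as we wish.
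\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Shiryaev} A. N. Shiryaev, ``On optimum methods in quickest detection problems,'' \emph{Theory Probab. Appl.}, vol.~8, pp.~22--46, 1963.
\bibitem{BV12} T. Banerjee and V. V. Veeravalli, ``Data-efficient quickest change detection with on-off observation control,'' \emph{Sequential Analysis}, vol.~31, pp.~40--77, 2012; arXiv:1105.1361.
\bibitem{BV13} T. Banerjee and V. V. Veeravalli, ``Data-efficient quickest change detection in minimax settings,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1211.3729.
\bibitem{Geng} J. Geng, E. Bayraktar, and L. Lai, ``Bayesian quickest change-point detection with sampling right constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.
\bibitem{LB25} P. V. N. Lubenia and T. Banerjee, ``Quickest change detection with cost-constrained experiment design,'' arXiv:2509.14186, 2025.
\bibitem{LB26} P. V. N. Lubenia and T. Banerjee, ``Robust quickest change detection with cost-efficient experiment design and unknown post-change model,'' arXiv:2610.16055, 2026.
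\bibitem{DS} R. C. Dalang and A. N. Shiryaev, ``A quickest detection problem with an observation cost,'' \emph{Ann. Appl. Probab.}, vol.~25, pp.~1475--1512, 2015.
\bibitem{Kri} V. Krishnamurthy, ``When to look at a noisy Markov chain in sequential decision making if measurements are costly?'' arXiv:1208.3291, 2012.
\bibitem{Dance} C. R. Dance and T. Silander, ``Optimal policies for observing time series and related restless bandit problems,'' arXiv:1703.10010, 2017.
\bibitem{Nino} J. Ni\~no-Mora, ``A verification theorem for threshold-indexability of real-state discounted restless bandits,'' arXiv:1902.09318, 2019.
\bibitem{WW} A. Wald and J. Wolfowitz, ``Optimum character of the sequential probability ratio test,'' \emph{Ann. Math. Statist.}, vol.~19, pp.~326--339, 1948.
\bibitem{Bertsekas} D. P. Bertsekas, \emph{Dynamic Programming and Optimal Control}, vol.~II. Athena Scientific, 1995.
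\bibitem{TV} A. G. Tartakovsky and V. V. Veeravalli, ``General asymptotic Bayesian theory of quickest change detection,'' \emph{Theory Probab. Appl.}, vol.~49, pp.~458--497, 2005.
\bibitem{Kakutani} S. Kakutani, ``A generalization of Brouwer's fixed point theorem,'' \emph{Duke Math. J.}, vol.~8, pp.~457--459, 1941.
\bibitem{Gut} A. Gut, \emph{Stopped Random Walks}, 2nd ed. Springer, 2009.
\bibitem{Luenberger} D. G. Luenberger, \emph{Optimization by Vector Space Methods}. Wiley, 1969.
\end{thebibliography}

\end{document}
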